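# Global solutions of the relativistic membrane equation in one non-compact space dimension

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We extend the combined foliation method of Ma [18] to quasilinear wave equations on $\mathbb R^{1+1}\times\mathbb T$, where $\mathbb T$ is a flat torus of dimension $d\ge1$. We then use it to prove that a relativistic membrane wrapped on $\mathbb T$ is stable. Let $g_0=-dt^2+dx^2+|dy|^2$. For $u$ with values in $\mathbb R^m$, we consider the system
$$
\partial_a\Big(\frac{\partial\mathfrak L}{\partial(\partial_au^i)}\Big)=0,\qquad \mathfrak L=\tfrac12F(Q),\qquad Q^{ij}=g_0^{ab}\,\partial_au^i\,\partial_bu^j, \tag{1.1}
$$
with initial data
$$
u(0,x,y)=u_0(x,y),\qquad \partial_tu(0,x,y)=u_1(x,y). \tag{1.2}
$$
Here $F$ is smooth near $0$ and $F(Q)=\operatorname{tr}Q+O(|Q|^2)$. The main example is
$$
\mathfrak L=\sqrt{\det(I+Q)}-1, \tag{1.3}
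$$
for which the graph of $u$ is a timelike minimal submanifold. Solutions independent of $y$ are then Nambu–Goto strings. This reduction of a membrane to a string is the bosonic part of the double dimensional reduction of [7]. We ask whether it survives perturbations that depend on $y$.

Without compact directions, the stability of flat timelike minimal submanifolds is due to Brendle [4], Lindblad [15] and Allen–Andersson–Isenberg [3]. See Wong [22] and Luli–Yang–Yu [17] for one space dimension, and Abbrescia–Wong [1] for large plane waves in at least three space dimensions. With compact directions, there are global results for nonlinear wave equations when at least three space dimensions are non-compact [19, 12, 13], and for $\mathbb R^2\times S^1$ under partial null conditions [10]. To our knowledge, the case of one non-compact dimension has remained open for (1.3), even for $\mathbb T=S^1$ and $m=1$.

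The difficulty appears on expanding $u$ in a Fourier series in $y$. The mean $\bar u$ of $u$ over $\mathbb T$ solves a one-dimensional wave equation and does not decay. The remainder $\tilde u=u-\bar u$ consists of infinitely many one-dimensional Klein–Gordon fields, which decay like $t^{-1/2}$. The cubic terms are therefore of long range, and an energy estimate alone reaches only times of order $\exp(c/\varepsilon^2)$. Moreover the system is quasilinear, and on $S^1$ the masses form an arithmetic progression, so there are infinitely many resonances. The one-dimensional wave–Klein–Gordon systems of [18] and of Zhao [23] have a single mass.

The hyperboloidal method [14] covers the interior of a light cone. The idea of [18] is to continue each hyperbola to spatial infinity by half-lines, and to place a weight on the exterior part. One energy then controls the wave and the Klein–Gordon components, without any support condition. We realize this idea with the curves
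$$
t=\sinh\sigma\cosh\eta,\qquad x=\cosh\sigma\sinh\eta,\qquad \sigma=\text{const}\ge0. \tag{1.4}
$$
These are nearly hyperbolas inside the cone and nearly straight outside it. The coordinates $(\sigma,\eta)$ are conformal, and in the associated frame the nonlinearity has bounded coefficients everywhere. No transition region is needed.

The sharp decay comes from integration along rays, as in Delort [6] and Lindblad–Soffer [16], and from a normal form in the sense of Shatah [21]. The use of a resonant system on $\mathbb R\times\mathbb T$ follows the work of Hani–Pausader–Tzvetkov–Visciglia [9] and Grébert–Paturel–Thomann [8] on the Schrödinger equation. Here the null structure removes every resonance that could transfer energy between modes.

A *mode* is a pair $K=(\omega,k)$, where $k\ne0$ is a frequency of $\mathbb T$ and $\omega=\pm|k|$. We write $K\cdot K'=k\cdot k'-\omega\omega'$. Four modes are *trivially resonant* if their sum is zero and they are either all collinear or cancel in two pairs.

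**Definition 1.1.** The torus $\mathbb T$ is *admissible* if there are $c>0$ and $\nu\in\mathbb N$ such that any four modes with $\sum k_j=0$ that are not trivially resonant satisfy $|\sum\omega_j|\ge c\,(\max|k_j|)^{-\nu}$.

Every circle is admissible, and so is almost every flat torus of any dimension (Appendix A).

Part I (Sections 2 and 3) sets up the foliation and its estimates. Part II (Sections 4 to 8) proves the two theorems below. We put $\langle x\rangle=(1+x^2)^{1/2}$ and $\rho=\langle t-x\rangle^{1/2}\langle t+x\rangle^{1/2}$.

**Theorem 1.2.** *Let $\mathbb T$ be admissible and let $N\ge4d+2\nu+30$ be even. Suppose that the data are smooth and that*
$$
\|\langle x\rangle^{N+3}u_0\|_{H^{N+1}(\mathbb R\times\mathbb T)}+\|\langle x\rangle^{N+3}u_1\|_{H^{N}(\mathbb R\times\mathbb T)}\le\varepsilon. \tag{1.5}
$$
*If $\varepsilon$ is sufficiently small, then (1.1)–(1.2) has a smooth solution for all $t\ge0$, with the following properties.*

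1. *$|u|+|\nabla_{t,x,y}u|\le C\varepsilon$ and $|\tilde u|\le C\varepsilon\rho^{-1/2}$.*
2. *There are bounded functions $f_\pm$ such that $|\bar u-f_-(t-x)-f_+(t+x)|\le C\varepsilon\langle t\rangle^{-1/10}$.*
3. *For the Lagrangian (1.3), there are amplitudes $a_K(\eta)\in\mathbb C^m$ such that, uniformly in $(\eta,y)$,*
$$
\rho^{1/2}\tilde u=\sum_Ka_K(\eta)\,e^{i(k\cdot y+\omega s+\sigma\Theta_K(\eta))}+O(\varepsilon e^{-\sigma/3}),\qquad \Theta_K=-\frac1{2\omega}\sum_{K'}(K\cdot K')^2|a_{K'}|^2,
$$
*where $s=\int_0^\sigma\rho(\sigma',\eta)\,d\sigma'$.*

For fixed $\eta$ we have $\rho\sim s\sim\sqrt{t^2-x^2}$ and $\sigma\sim\log\rho$. Thus $\tilde u$ decays like $t^{-1/2}$ inside the cone and has a logarithmic phase correction. The string itself need not be small.

**Theorem 1.3.** *Let $\mathbb T$ be admissible and let $\mathfrak L$ be given by (1.3). Let $u_*(t,x)$ be a smooth timelike solution on $\{t\ge0\}$ such that $\nabla_{t,x}u_*(0,\cdot)$ has compact support. For every $\gamma>0$ there is $\varepsilon>0$ with the following property. If smooth data differ from those of $u_*$ by at most $\varepsilon$ in the norm (1.5), taken with $N+2$ in place of $N$, then the solution is global and*
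$$
|u-u_*|\le\gamma,\qquad |\tilde u|\le\gamma\rho^{-1/2}.
$$

For instance, $u_*=f(t-x)$ is allowed for every $f$ with $f'\in C_c^\infty$. For $d\ge2$ we do not treat the exceptional tori, which include the square torus. We have not optimized $N$ or the weight.

# Part I. The conformal combined foliation

## 2. Construction of the foliation

### 2.1. Basic notation

Put $p=\sigma-\eta$ and $q=\sigma+\eta$. By (1.4), $t-x=\sinh p$ and $t+x=\sinh q$. The half-plane $\{t\ge0\}$ is $\{\sigma\ge0\}$, and
$$
-dt^2+dx^2=\rho^2(-d\sigma^2+d\eta^2),\qquad \rho^2=\cosh p\cosh q=\cosh^2\sigma+\sinh^2\eta .
$$
The leaf $\mathcal F_\sigma$ is the curve $t=\tanh\sigma\,(\cosh^2\sigma+x^2)^{1/2}$. In particular $\mathcal F_0=\{t=0\}$. We set
$$
\ell=\log\rho,\qquad \varpi=(1+e^{-p})(1+e^{-q}),\qquad \theta(p)=(1+e^p)^{-1}.
$$
The weight $\varpi$ is comparable to $1+(|x|-t)_+$. It plays the role of the exterior weight of [18] and of Alinhac's ghost weight [2].

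**Lemma 2.1.** *The following hold for $\sigma\ge0$.*

1. *$\rho\ge\cosh\sigma$, $1\le\varpi\lesssim\rho$ and $\ell_\sigma\ge0$. The derivatives of $\ell$ and $\log\varpi$ in $(\sigma,\eta)$ of each positive order are bounded.*
2. *$\partial_p\log\varpi=-\theta(p)$, $\partial_q\log\varpi=-\theta(q)$ and $-2\theta(q)\le\ell_\eta\le2\theta(p)$.*
3. *The function $\rho^{1/2}\varpi^{-2}e^{-\sigma/2}$ is nondecreasing in $p$ and in $q$.*

*Proof.* We have $\varpi=1+e^{-2\sigma}+2e^{-\sigma}\cosh\eta$ and $\rho\ge\cosh\eta$. Also $\ell_\sigma=\frac12(\tanh q+\tanh p)$ and $\ell_\eta=\frac12(\tanh q-\tanh p)$. Together with
$$
\tfrac12(1-\tanh p)=(1+e^{2p})^{-1}\le2\theta(p),
$$
these give (1) and (2). The logarithmic $p$-derivative of the function in (3) is $2\theta(p)-\frac14(1-\tanh p)\ge0$, and the same holds for $q$. ∎

### 2.2. Frames and vector fields

We use the orthonormal frame
$$
e_0=\rho^{-1}\partial_\sigma,\qquad e_1=\rho^{-1}\partial_\eta,\qquad (e_2,\dots,e_{d+1})=\nabla_y .
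$$
It is a boost of the Cartesian frame, and its connection coefficients are $O(\rho^{-1})$. From now on tensors are measured by their components in this frame. We write $\partial\phi=(e_a\phi)_a$, and $\nabla$ is the flat connection. The wave operator is
$$
\Box=\rho^{-2}(-\partial_\sigma^2+\partial_\eta^2)+\Delta_y.
$$

The symbols $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ and $H^n$ refer to the variable $y$ alone. Poincaré's inequality gives $\|\tilde\phi\|\lesssim\|\partial\phi\|$.

Let $L=x\partial_t+t\partial_x$, and let $\Gamma$ denote any of $\partial_t,\partial_x,L$. The operator $Z^I=\partial_y^\alpha\Gamma^J$ has *order* $|I|=|\alpha|+|J|$ and *rank* $|J|$.

**Lemma 2.2.** *For every smooth $\phi$,*
$$
|\partial_\eta^n\phi|\lesssim\varpi^n\sum_{1\le|J|\le n}|\Gamma^J\phi|\quad(n=1,2),\qquad
|\partial_\eta e_a\phi|+\rho\,|\nabla_1\nabla_a\phi|\lesssim\varpi\sum_{|J|\le1}|\partial\Gamma^J\phi| .
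$$

*Proof.* A direct computation gives
$$
\partial_\eta=L+\tfrac12e^{-q}(\partial_t+\partial_x)-\tfrac12e^{-p}(\partial_t-\partial_x).
$$
The coefficients and their $\eta$-derivatives are $O(\varpi)$, which proves the first bound. For the second, use $\nabla_\Gamma d\phi=d(\Gamma\phi)-d\phi(\nabla\Gamma)$. The tensor $\nabla\Gamma$ is either zero or the generator of boosts, so its frame components are constant. ∎

### 2.3. Energy estimates

Fix $\sigma_0\ge0$ and write $\hat\sigma=\sigma-\sigma_0$. Then $\rho^{-1}\le2e^{-\hat\sigma}$. We work on compact trapezoids
$$
\mathcal D=\{\sigma_0\le\sigma\le\sigma_1,\ |\eta|\le R-\Lambda\hat\sigma\},
$$
all of whose slices have length at least one. The constant $\Lambda\ge2$ is fixed in the next proposition. Integrals in $\eta$ are taken over the slices of $\mathcal D$. No constant will depend on $\sigma_0$, $\sigma_1$ or $R$.

**Proposition 2.3.** *Let $\Box\phi+H^{ab}\nabla_a\nabla_b\phi=G$ on $\mathcal D\times\mathbb T$. Assume that the $H^{ab}=H^{ba}$ are symmetric matrices and that $|H|+|\nabla H|\le\kappa\rho^{-1}$, with $\kappa$ small. Then there are functions*
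$$
\begin{aligned}
\mathsf e&=\rho\|e_0\phi+\tfrac12\rho^{-1}\ell_\sigma\tilde\phi\|^2+\rho\|e_1\phi\|^2+\rho\|\nabla_y\phi\|^2+\mathsf e',\\
\mathsf f&=2\rho\langle e_0\phi,e_1\phi\rangle+\ell_\sigma\langle\tilde\phi,e_1\phi\rangle+\mathsf f',
\end{aligned}
$$
*where $\mathsf e'$ and $\mathsf f'$ are linear combinations of terms $\rho\langle\partial\phi,H\partial\phi\rangle$ and $\ell_\sigma\langle\tilde\phi,H\partial\phi\rangle$, with the following properties. We have $\mathsf e\approx\rho\|\partial\phi\|^2$ and $|\mathsf f|\le\Lambda\mathsf e$, with $\Lambda$ depending only on $\mathbb T$. Moreover*
$$
\partial_\sigma\mathsf e-\partial_\eta\mathsf f\le2\rho\ell_\eta\langle e_0\phi,e_1\phi\rangle+C(\kappa+\rho^{-1})\mathsf e+C\rho^{3/2}\|G\|\,\mathsf e^{1/2}, \tag{2.1}
$$
$$
\frac d{d\sigma}\int\varpi^5\mathsf e\,d\eta\le C\int\varpi^5\big((\kappa+e^{-\hat\sigma})\mathsf e+\rho^{3/2}\|G\|\,\mathsf e^{1/2}\big)\,d\eta. \tag{2.2}
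$$

*Proof.* The bounds on $\mathsf e$ and $\mathsf f$ follow from Poincaré's inequality. Pair the equation with $-2\rho^2e_0\phi-\rho\ell_\sigma\tilde\phi$. For the flat part we have
$$
\begin{aligned}
-2\rho^2\langle e_0\phi,\Box\phi\rangle={}&\partial_\sigma(\rho\|\partial\phi\|^2)-\partial_\eta\big(2\rho\langle e_0\phi,e_1\phi\rangle\big)-2\rho\ell_\eta\langle e_0\phi,e_1\phi\rangle\\
&+\rho\ell_\sigma\big(\|e_0\phi\|^2+\|e_1\phi\|^2-\|\nabla_y\phi\|^2\big),\\
-\rho\ell_\sigma\langle\tilde\phi,\Box\phi\rangle={}&\partial_\sigma\big(\ell_\sigma\langle\tilde\phi,e_0\phi\rangle\big)-\partial_\eta\big(\ell_\sigma\langle\tilde\phi,e_1\phi\rangle\big)+O(\|\partial\phi\|^2)\\
&+\rho\ell_\sigma\big(-\|e_0\tilde\phi\|^2+\|e_1\tilde\phi\|^2+\|\nabla_y\phi\|^2\big).
\end{aligned}
$$
The two terms carrying the factor $\rho\ell_\sigma$ have a nonnegative sum, and we drop them. Completing the square in $\mathsf e$ adds $\frac14\rho^{-1}\ell_\sigma^2\|\tilde\phi\|^2$. The $\sigma$-derivative of this term is $O(\|\partial\phi\|^2)=O(\rho^{-1}\mathsf e)$.

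For the remaining part, the symmetry of $H$ gives the pointwise identities
$$
\begin{aligned}
2e_0\phi\cdot H^{ab}\nabla_a\nabla_b\phi&=2e_a(e_0\phi\cdot H^{ab}e_b\phi)-e_0(e_a\phi\cdot H^{ab}e_b\phi)+O(\kappa\rho^{-1}|\partial\phi|^2),\\
\tilde\phi\cdot H^{ab}\nabla_a\nabla_b\phi&=e_a(\tilde\phi\cdot H^{ab}e_b\phi)+O\big(\kappa\rho^{-1}(|\tilde\phi|+|\partial\tilde\phi|)|\partial\phi|\big).
\end{aligned}
$$
After multiplication by $-\rho^2$ and $-\rho\ell_\sigma$ and integration in $y$, these contribute $\partial_\sigma\mathsf e'-\partial_\eta\mathsf f'+O(\kappa\mathsf e)$. This proves (2.1).

By Lemma 2.1(2),
$$
\partial_\sigma(\varpi^5\mathsf e)-\partial_\eta(\varpi^5\mathsf f)=\varpi^5\big(\partial_\sigma\mathsf e-\partial_\eta\mathsf f-5\theta(p)(\mathsf e+\mathsf f)-5\theta(q)(\mathsf e-\mathsf f)\big).
$$
Here $\mathsf e\pm\mathsf f\ge\rho\|e_0\phi\pm e_1\phi\|^2-C(\kappa+\rho^{-1})\mathsf e$. The same lemma gives
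$$
2\ell_\eta\langle e_0\phi,e_1\phi\rangle\le\theta(p)\|e_0\phi+e_1\phi\|^2+\theta(q)\|e_0\phi-e_1\phi\|^2 .
$$
The weight therefore absorbs the first term on the right of (2.1). Now integrate in $\eta$. The lateral boundary terms have a favourable sign because $|\mathsf f|\le\Lambda\mathsf e$. ∎

## 3. Global Sobolev inequality

Define the following functions of $(\sigma,\eta)$:
$$
X_{n,j}^2=\rho\sum_{|I|\le n,\ \operatorname{rank}I\le j}\|\partial Z^Iu\|^2,\qquad
Y_{n,j}^2=\rho\sum_{|I|\le n-1,\ \operatorname{rank}I\le j}\|\nabla^2Z^Iu\|^2 .
$$
We abbreviate $X_n=X_{n,n}$ and $Y_n=Y_{n,n}$. The energy is
$$
\mathcal E(\sigma)=\int\varpi^5X_N^2\,d\eta .
$$

**Proposition 3.1.** *On each slice, $X_{N-1}\lesssim\varpi^{-2}\mathcal E^{1/2}$.*

*Proof.* Let $h=\varpi^4X_{N-1}^2$. Lemmas 2.1 and 2.2 give $|h|+|\partial_\eta h|\lesssim\varpi^5X_N^2$. On an interval of length at least one, $\sup|h|\le\int(|h|+|\partial_\eta h|)\,d\eta$. ∎

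# Part II. The membrane problem

## 4. Initialization of the bootstrap argument

### 4.1. The commuted equations

Equation (1.1) can be written in either of the forms
$$
\Box u+\nabla_aP^a(\partial u)=0,\qquad \Box u+H^{ab}(\partial u)\nabla_a\nabla_bu=0. \tag{4.1}
$$
The function $P$ is odd and vanishes to third order at $0$. The function $H$ is the Hessian of $\mathfrak L-\frac12\operatorname{tr}Q$, symmetrized in $a,b$. It is even, vanishes to second order, and has the symmetries required in Proposition 2.3. By Lorentz invariance, $P$ and $H$ are the same functions in our frame as in the Cartesian frame.

The fields $\Gamma$ and $\partial_y$ generate symmetries of (4.1). Hence
$$
\Box Z^Iu+H^{ab}(\partial u)\nabla_a\nabla_bZ^Iu=G_I, \tag{4.2}
$$
where $G_I$ is a finite sum of contractions
$$
h(\partial u)\;\partial Z^{I_1}u\cdots\partial Z^{I_r}u\;\nabla^2Z^{I_0}u,\qquad r\ge2,\quad|I_0|<|I|. \tag{4.3}
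$$
The functions $h$ are smooth. The orders of $I_0,\dots,I_r$ add up to $|I|$, and their ranks add up to that of $I$.

Give the last factor in (4.3) the order $|I_0|+1$. Then every factor has order at most $|I|$, and all but one have order at most $(|I|+1)/2$. Since $H^d\subset L^\infty(\mathbb T)$, a factor of order $n$ and rank $j$ is bounded in $L^\infty(\mathbb T)$ by $C\rho^{-1/2}X_{n+d,j}$ or $C\rho^{-1/2}Y_{n+d,j}$.

### 4.2. The bootstrap assumption

Fix $\delta=1/30$. Both theorems follow from the next proposition and from the estimates obtained in its proof.

**Proposition 4.1.** *There are $\varepsilon_0,C>0$, independent of $\sigma_0\ge0$, with the following property. Suppose that smooth Cauchy data on $\mathcal F_{\sigma_0}\times\mathbb T$ satisfy $\mathcal E(\sigma_0)^{1/2}\le\varepsilon\le\varepsilon_0$, the integral being taken over the whole leaf. Then the solution exists for all $\sigma\ge\sigma_0$, and $\mathcal E(\sigma)^{1/2}\le C\varepsilon e^{\delta\hat\sigma}$.*

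We assume that a smooth solution on $\mathcal D\times\mathbb T$ satisfies
$$
\mathcal E(\sigma)^{1/2}\le\varepsilon_1e^{\delta\hat\sigma},\qquad\varepsilon_1=C_1\varepsilon . \tag{4.4}
$$
Here $C_1\ge1$ will be chosen in Section 7, and $\varepsilon$ is so small that $\varepsilon_1$ is small and $\varepsilon_1^3\le\varepsilon$. Implicit constants do not depend on $C_1$. Proposition 3.1 gives
$$
X_{N-1}\lesssim\varepsilon_1\varpi^{-2}e^{\delta\hat\sigma}. \tag{4.5}
$$
In particular, factors $\partial Z^{I_i}u$ of order at most $N-1-d$ are uniformly small. When $r>2$ in (4.3), we simply bound the surplus factors by a constant.

## 5. Basic bounds

### 5.1. Bounds on the Hessian

**Lemma 5.1.** *For $1\le n\le N$ we have $Y_n\lesssim X_n$ and*
$$
Y_{n,j}\lesssim X_{n,j}+\rho^{-1}\varpi e^{2\delta\hat\sigma}X_n . \tag{5.1}
$$
*In particular, $Y_{n,j}\lesssim X_{n,j}+\varepsilon_1e^{-\hat\sigma/2}$ when $n\le N-1$.*

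*Proof.* Let $\phi=Z^Iu$ with $|I|\le n-1$. For $a\ge2$, the components $\nabla_a\nabla_b\phi$ are first derivatives of $\partial_y\phi$. For $a=1$ they are bounded by Lemma 2.2. The remaining component is
$$
\nabla_0\nabla_0\phi=\nabla_1\nabla_1\phi+\Delta_y\phi+H^{ab}\nabla_a\nabla_b\phi-G_I .
$$
In the last two terms, place a factor of highest order in $L^2(\mathbb T)$ and the others in $L^\infty(\mathbb T)$. This gives
$$
Y_{n,j}\lesssim X_{n,j}+\rho^{-1}\varpi X_n+\rho^{-1}\big(X_{N-1}^2Y_n+X_{N-1}Y_{N-1}X_n\big).
$$
We have $\varpi\lesssim\rho$ and $\rho^{-1}X_{N-1}^2\lesssim\varepsilon_1^2$. The case $n=j=N-1$ therefore gives $Y_{N-1}\lesssim X_{N-1}$. Next we obtain $Y_n\lesssim X_n$ for every $n$, and then (5.1). The last assertion follows from (4.5). ∎

### 5.2. Bounds on the wave component

**Lemma 5.2.** *For $|I|\le N-2$,*
$$
\rho^{1/2}|\partial Z^I\bar u|\lesssim\varepsilon_1\varpi^{-2}e^{-\hat\sigma/2}. \tag{5.2}
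$$
*If $(p,q)$ and $(p,q')$ lie in $\mathcal D$ and $q<q'$, then*
$$
|\partial_p\bar u(p,q')-\partial_p\bar u(p,q)|\lesssim\varepsilon_1^3(\cosh p)^{-1/5}(1+e^q)^{-1/5}. \tag{5.3}
$$
*The same holds with the roles of $p$ and $q$ exchanged.*

*Proof.* It suffices to consider $\phi=\Gamma^J\bar u$ with $|J|\le N-2$. Apply $\Gamma^J$ to the divergence form in (4.1) and average in $y$. We obtain
$$
\phi_{\sigma\sigma}-\phi_{\eta\eta}=\partial_\sigma\mathcal J^0+\partial_\eta\mathcal J^1,
$$
where $\mathcal J^a$ is $\rho$ times the mean of the corresponding Lie derivative of $P^a(\partial u)$. It is at least cubic in first derivatives. By Lemma 2.2 and (4.5),
$$
|\mathcal J|+|\partial_\eta\mathcal J|\lesssim\varpi\rho^{-1/2}X_{N-1}^3\lesssim\varepsilon_1^3\rho^{-1/2}\varpi^{-5}e^{3\delta\hat\sigma}. \tag{5.4}
$$
The quantities $n_\pm=\phi_\sigma\mp\phi_\eta-\mathcal J^0$ satisfy
$$
(\partial_\sigma\pm\partial_\eta)n_\pm=\partial_\eta(\mathcal J^1\mp\mathcal J^0). \tag{5.5}
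$$

Let $\mu=\rho^{1/2}\varpi^{-2}e^{-\hat\sigma/2}$. Then $|n_\pm|\lesssim\varepsilon_1\mu$ on $\mathcal F_{\sigma_0}$, and the right side of (5.4) is $O(\varepsilon_1^3\mu e^{-\hat\sigma/3})$. Backward characteristics stay in $\mathcal D$, and $\mu$ is nondecreasing along forward characteristics by Lemma 2.1(3). Integrating (5.5) gives $|n_\pm|\lesssim\varepsilon_1\mu$, and (5.2) follows.

Since $e^{\hat\sigma}\lesssim\rho$, the right side of (5.4) is also $O\big(\varepsilon_1^3(\cosh p\cosh q)^{-1/5}\big)$. For $\phi=\bar u$ we have $n_+=2\partial_p\bar u-\mathcal J^0$ and $\partial_\sigma+\partial_\eta=2\partial_q$. Integration in $q$ gives (5.3). ∎

## 6. Sharp decay bounds

Put
$$
N_1=N/2+d+1,\qquad N_2=N_1+d .
$$
Our assumption on $N$ gives $N_2+\nu+14\le N$.

### 6.1. The equation along the rays

Let $w=\rho^{1/2}\tilde u$. For each mode $K=(\omega,k)$, set
$$
z_K=\tfrac12\big(w_k+(i\omega)^{-1}e_0w_k\big),
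$$
where $w_k$ is the $k$-th Fourier coefficient of $w$. Then $z_{-K}=\overline{z_K}$, and
$$
w=\sum_Kz_Ke^{ik\cdot y},\qquad e_0w=\sum_Ki\omega z_Ke^{ik\cdot y}.
$$
Write $|z|_n^2=\sum_K|k|^{2n}|z_K|^2$. By (4.5), $|z|_N\lesssim\varepsilon_1e^{\delta\hat\sigma}$.

We identify $K$ with the null covector whose frame components are $(\omega,0,k)$. Define
$$
Dw=\sum_KiK\,z_Ke^{ik\cdot y},\qquad D^2w=-\sum_KK\otimes K\,z_Ke^{ik\cdot y}.
$$
Let $\mathcal A$ be the fourth derivative of $\mathfrak L$ at $\partial u=0$. It is a real symmetric quadrilinear form, which we extend complex linearly. We write $Kz$ for $K\otimes z$.

**Lemma 6.1.** *We have*
$$
\|\rho^{1/2}\partial u-Dw\|_{H^{N-4}}+\|\rho^{1/2}\nabla^2u-D^2w\|_{H^{N-4}}\lesssim\varepsilon_1e^{-\hat\sigma/2}. \tag{6.1}
$$
*Moreover,*
$$
\partial_\sigma z_K=i\rho\omega z_K+\frac1{2i\omega}\mathcal N_K(z)+r_K,\qquad|r|_{N-4}\lesssim\varepsilon_1e^{-\hat\sigma/3}, \tag{6.2}
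$$
*where, for every vector $\xi\in\mathbb C^m$,*
$$
\xi\cdot\mathcal N_K(z)=\frac16\sum_{k_1+k_2+k_3=k}\mathcal A\big(K_1z_{K_1},K_2z_{K_2},K_3z_{K_3},(K_1+K_2+K_3)\xi\big). \tag{6.3}
$$

*Proof.* Consider first $\rho^{1/2}\partial u$. The contribution of $\bar u$ is bounded by (5.2). Next, $\rho^{1/2}e_0\tilde u=e_0w-\frac12\rho^{-1}\ell_\sigma w$. Lemma 2.2 and Poincaré's inequality bound $\rho^{1/2}e_1\tilde u$ by $\rho^{-1}\varpi X_{N-1}$.

For $\rho^{1/2}\nabla^2u$, the components with an index $1$ obey the same bound. The components with an index $a\ge2$ are $y$-derivatives of $\rho^{1/2}\partial u$. Finally, $\nabla_0\nabla_0u=\Delta_yu+\nabla_1\nabla_1u+H^{ab}\nabla_a\nabla_bu$. This proves (6.1).

A direct computation gives
$$
e_0e_0w-\Delta_yw=-\rho^{1/2}\Box\tilde u+\rho^{-3/2}\big(\tilde u_{\eta\eta}+(\tfrac12\ell_{\sigma\sigma}-\tfrac14\ell_\sigma^2)\tilde u\big).
$$
By Lemma 2.2 and (4.5), the last term is $O(\varepsilon_1\rho^{-2}e^{\delta\hat\sigma})$ in $H^{N-4}$. The first term on the right is the non-constant part of $\rho^{1/2}H^{ab}\nabla_a\nabla_bu$.

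Replace $H$ by its quadratic part $H_2$, and use (6.1). The right side becomes the non-constant part of $\rho^{-1}H_2^{ab}(Dw)D^2_{ab}w$, up to an error $O(\varepsilon_1\rho^{-1}e^{-\hat\sigma/3})$ in $H^{N-4}$. Paired with $\xi$, the $k$-th Fourier coefficient of $H_2^{ab}(Dw)D^2_{ab}w$ is
$$
\tfrac12\sum_{k_1+k_2+k_3=k}\mathcal A(K_1z_{K_1},K_2z_{K_2},K_3z_{K_3},K_3\xi).
$$
Symmetrizing gives (6.3). Since $\partial_\sigma=\rho e_0$, we obtain (6.2). ∎

### 6.2. The resonant terms

**Proposition 6.2.** *We have $X_{N_2,0}+Y_{N_2,0}\lesssim\varepsilon_1$.*

*Proof.* Split (6.3) according to whether or not $(K_1,K_2,K_3,-K)$ is trivially resonant.

The quartic part of $\mathfrak L$ is quadratic in $Q$. So every term of $\mathcal A(K_1\xi_1,\dots,K_4\xi_4)$ contains two products $K_i\cdot K_j$. Collinear null vectors are orthogonal, and hence the collinear resonances contribute nothing.

In any other trivial resonance, $(K_1,K_2,K_3)$ is one of the six permutations of $(K,K',-K')$, with $K'$ not collinear to $K$. The resonant part of $\mathcal N_K$ is therefore $-\mathsf M_Kz_K$, where
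$$
\xi\cdot\mathsf M_K\xi'=\frac12\sum_{K'}\mathcal A\big(K\xi,K\xi',K'z_{K'},K'\overline{z_{K'}}\big). \tag{6.4}
$$
By the symmetry of $\mathcal A$, the matrix $\mathsf M_K$ is **real and symmetric**. Also $|\mathsf M_K|\lesssim|k|^2|z|_1^2$.

For each of the other terms, let $\Omega=\omega_1+\omega_2+\omega_3-\omega$. Admissibility gives $|\Omega|\gtrsim(\max|k_j|)^{-\nu}$. Define the symmetric trilinear map $B$ by dividing each such term of $\mathcal N_K$ by $(2i\omega)(i\Omega)$ and summing. For $n>d/2$, Young's inequality gives
$$
|B(z^1,z^2,z^3)|_n\lesssim\prod_{i=1}^3|z^i|_{n+\nu+4}.
$$

Set $\hat z=z-\rho^{-1}B(z,z,z)$. Then
$$
|\hat z-z|_{N_2+2}\lesssim\varepsilon_1^3\rho^{-1}e^{3\delta\hat\sigma}. \tag{6.5}
$$
When we differentiate $\hat z$, the terms $i\rho\omega_j$ in (6.2) cancel the nonresonant part of $\mathcal N$. We obtain
$$
\partial_\sigma\hat z_K=i\Big(\rho\omega+\frac{\mathsf M_K}{2\omega}\Big)\hat z_K+\hat r_K, \tag{6.6}
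$$
where
$$
\hat r_K=r_K+\frac{i\mathsf M_K}{2\omega}(z_K-\hat z_K)+\rho^{-1}\ell_\sigma B_K(z,z,z)-3\rho^{-1}B_K\Big(\frac{\mathcal N}{2i\omega}+r,z,z\Big).
$$
Each term other than $r$ has a factor $\rho^{-1}$. Since $N_2+\nu+14\le N$, we get $|\hat r|_{N_2+1}\lesssim\varepsilon_1e^{-\hat\sigma/3}$.

The matrix in (6.6) is Hermitian, so
$$
\big|\partial_\sigma|\hat z_K|\big|\le|\hat r_K|\qquad\text{for every }K. \tag{6.7}
$$
Integrate along $\eta=\text{const}$ and use (6.5). This gives $|z|_{N_2+1}\lesssim\varepsilon_1$. The proposition now follows from (6.1) and Lemma 5.1. ∎

As a consequence, $|H(\partial u)|+|\nabla H(\partial u)|\lesssim\varepsilon_1^2\rho^{-1}$. So Proposition 2.3 applies to (4.2) with $\kappa=C\varepsilon_1^2$. We write $\mathsf e_I$ and $\mathsf f_I$ for the resulting functions.

### 6.3. Derivatives of positive rank

Put $\delta'=\delta/(2N+1)$.

**Proposition 6.3.** *We have $X_{N_1}+Y_{N_1}\lesssim\varepsilon_1e^{\delta'\hat\sigma}$.*

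*Proof.* We use (2.1) at fixed $\eta$ and treat $\partial_\eta\mathsf f_I$ as an error. Let $\phi=Z^Iu$ with $|I|\le N_1$. Then
$$
\rho^{1/2}\big(\|\partial\phi\|+\|\partial_\eta\partial\phi\|\big)\lesssim\varepsilon_1e^{\delta\hat\sigma},\qquad
\rho^{1/2}\big(\|e_1\phi\|+\|\partial_\eta e_1\phi\|\big)\lesssim\varepsilon_1e^{-\hat\sigma/2}.
$$
The first bound follows from Lemma 2.2 and (4.5). In the second, the mean of $\phi$ is controlled by Lemma 2.2 and (5.2). The contribution of $\tilde\phi$ is at most
$$
C\rho^{-1/2}\big(\|\tilde\phi_\eta\|+\|\tilde\phi_{\eta\eta}\|\big)\lesssim\rho^{-1}\varpi^2X_{N-1}.
$$
Also $|H|+|\partial_\eta H|\lesssim\varepsilon_1^2\rho^{-1}e^{2\delta\hat\sigma}$. The form of $\mathsf f_I$ then gives
$$
|\partial_\eta\mathsf f_I|+\rho\,|\langle e_0\phi,e_1\phi\rangle|\lesssim\varepsilon_1^2e^{-\hat\sigma/3}.
$$

Let $A_j^2=\varepsilon_1^2+\sum\mathsf e_I$, the sum being over $|I|\le N_1$ and $\operatorname{rank}I\le j$. Set $A_{-1}=0$. By Lemma 5.1, $X_{N_1,j}+Y_{N_1,j}\lesssim A_j$. For such an $I$, a term (4.3) is of one of two kinds.

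- One factor has rank $j$, and the others have rank zero. Place this factor in $L^2$ and bound the others in $L^\infty$ by Proposition 6.2.
- All factors have rank less than $j$. Place a factor of highest order in $L^2$ and the others in $L^\infty$. This is possible because $(N_1+1)/2+d\le N_1$.

Hence $\rho^{3/2}\|G_I\|\lesssim\varepsilon_1^2A_j+A_{j-1}^3$, and (2.1) yields
$$
\partial_\sigma A_j\le C(\varepsilon_1^2+e^{-\hat\sigma/3})A_j+CA_{j-1}^3,\qquad A_j|_{\sigma=\sigma_0}\lesssim\varepsilon_1 .
$$
For $\varepsilon_1$ small, Gronwall's inequality and induction on $j$ give $A_j\lesssim\varepsilon_1\exp(3^{j-N}\delta'\hat\sigma)$. ∎

## 7. Refined energy bounds and conclusion of the bootstrap argument

Let $|I|\le N$ and $\operatorname{rank}I\le j$. In (4.3), place a factor of highest order in $L^2(\mathbb T)$. The other factors have order at most $N/2$, so their $L^\infty$ norms are controlled at order $N_1$.

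If the chosen factor has rank $j$, the others have rank zero and Proposition 6.2 applies. Otherwise we use Proposition 6.3. If the chosen factor is the Hessian, (5.1) produces an additional term bounded by $\rho^{-1}\varpi e^{2\delta\hat\sigma}X_NX_{N-1}^2$. Altogether, with $X_{N,-1}=0$,
$$
\rho^{3/2}\|G_I\|\lesssim\varepsilon_1^2X_{N,j}+\varepsilon_1^2e^{2\delta'\hat\sigma}X_{N,j-1}+\varepsilon_1^2e^{-\hat\sigma/2}X_N .
$$

Let $E_j^2=\varepsilon^2+\sum\int\varpi^5\mathsf e_I\,d\eta$, the sum being over these $I$, and set $E_{-1}=0$. By (2.2) and (4.4),
$$
E_j'\le C(\varepsilon_1^2+e^{-\hat\sigma})E_j+C\varepsilon_1^2e^{2\delta'\hat\sigma}E_{j-1}+C\varepsilon_1^3e^{-\hat\sigma/3},\qquad E_j(\sigma_0)\lesssim\varepsilon .
$$
Recall that $\varepsilon_1^3\le\varepsilon$. For $\varepsilon_1$ small, induction on $j$ gives $E_j\lesssim\varepsilon e^{(2j+1)\delta'\hat\sigma}$. In particular,
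$$
\mathcal E(\sigma)^{1/2}\le C_0\varepsilon e^{\delta\hat\sigma},
$$
with $C_0\ge1$ independent of $C_1$. We choose $C_1=2C_0$ and then take $\varepsilon$ small. This strictly improves (4.4).

For small $\partial u$, the system (4.1) is a second-order symmetric hyperbolic system. The slices and the lateral boundaries of $\mathcal D$ are spacelike for it. By the standard local theory [11], a smooth solution continues as long as $\partial u$ stays small and $\nabla^2u$ stays bounded. The solution therefore exists on every trapezoid. By uniqueness these solutions agree as $R\to\infty$, and the trapezoids exhaust $\{\sigma\ge\sigma_0\}$.

This proves Proposition 4.1. All estimates of Sections 5 and 6 now hold on $\{\sigma\ge\sigma_0\}$, with $\varepsilon_1=2C_0\varepsilon$. ∎

## 8. Proofs of the main results

### 8.1. Proof of Theorem 1.2

On $\mathcal F_0$ we have $\rho=\langle x\rangle\approx\varpi$ and $\rho\,d\eta=dx$, and the frame is the Cartesian one. Each boost costs one power of $\langle x\rangle$, and higher time derivatives are computed from (4.1). So (1.5) gives $\mathcal E(0)^{1/2}\lesssim\varepsilon$. Proposition 4.1 with $\sigma_0=0$ gives the global solution.

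*Proof of (1).* Proposition 6.2 gives $|\tilde u|+|\nabla_yu|\lesssim\varepsilon\rho^{-1/2}$. By (4.5) and Poincaré's inequality, $|\Gamma\tilde u|\lesssim\varepsilon$.

On $\mathcal F_0$, (5.2) gives $|\partial_p\bar u|\lesssim\varepsilon(\cosh p)^{-3/2}$. By (5.3), $|\partial_p\bar u|\lesssim\varepsilon(\cosh p)^{-1/5}$ everywhere, and similarly for $\partial_q\bar u$. This bounds $\nabla_{t,x}\bar u$. Integration in $p$ from $\mathcal F_0$ bounds $\bar u$.

*Proof of (2).* By (5.3), $\partial_p\bar u$ has a limit as $q\to\infty$, and this limit is $O(\varepsilon(\cosh p)^{-1/5})$. Write it as $\partial_p[f_-(\sinh p)]$, so that $f_-$ is bounded. Define $f_+$ in the same way. The difference $v=\bar u-f_-(t-x)-f_+(t+x)$ satisfies
$$
|\partial_pv|\lesssim\varepsilon(\cosh p)^{-1/5}(1+e^q)^{-1/5},
$$
together with the symmetric bound for $\partial_qv$.

At each point, either $t-x\ge t$ or $t+x\ge t$. Hence $|\partial_pv|\lesssim\varepsilon\langle t\rangle^{-1/10}(\cosh p)^{-1/10}$, and likewise for $\partial_qv$. The total variation of $v(t,\cdot)$ is therefore $O(\varepsilon\langle t\rangle^{-1/10})$. On $x=0$ we have $|\partial_\sigma v|\lesssim\varepsilon e^{-2\sigma/5}$, so $v(t,0)$ converges at the rate $\langle t\rangle^{-2/5}$. We absorb its limit into $f_+$.

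*Proof of (3).* For (1.3), the quartic part of $\mathfrak L$ is $\frac18(\operatorname{tr}Q)^2-\frac14\operatorname{tr}(Q^2)$. At $\partial u=K\xi+K'\xi'$, with $\xi,\xi'$ real, it equals $-\frac12(K\cdot K')^2|\xi|^2|\xi'|^2$. Therefore
$$
\mathcal A(K\xi,K\xi,K'\xi',K'\xi')=-2(K\cdot K')^2|\xi|^2|\xi'|^2 .
$$
By polarization, (6.4) is a scalar matrix:
$$
\mathsf M_K=-\sum_{K'}(K\cdot K')^2|z_{K'}|^2\,I .
$$

By (6.5) and (6.7), the sequence $(|z_K|)_K$ converges in the norm $|\cdot|_{N_2+1}$, with an error $O(\varepsilon e^{-\sigma/3})$. Define $\Theta_K$ from its limit, by the formula in the theorem. Then
$$
\mathsf M_K/(2\omega)=\Theta_K+O(|k|\varepsilon^2e^{-\sigma/3}).
$$
By (6.6), the $\sigma$-derivative of $e^{-i\omega s-i\sigma\Theta_K}\hat z_K$ is $O(\varepsilon e^{-\sigma/3})$ in the norm $|\cdot|_{N_2}$. Let $a_K$ be its limit, so that $|a_K|=\lim|z_K|$. Since $N_2>d/2$, summation over $K$ gives (3). ∎

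### 8.2. Proof of Theorem 1.3

We first recall the form of $u_*$ at late times. In the classical orthogonal gauge, the string at time $t$ is the curve
$$
\lambda\mapsto\tfrac12\big(\alpha(\lambda+t)+\beta(\lambda-t)\big)\in\mathbb R^{1+m},\qquad|\alpha'|=|\beta'|=1.
$$
Outside a bounded interval, both $\alpha'$ and $\beta'$ equal the unit vector of the $x$-axis. For large $t$, the two disturbed intervals in $\lambda$ are disjoint. On one of them, $x-t$ and $u_*$ are functions of $\lambda-t$. On the other, $x+t$ and $u_*$ are functions of $\lambda+t$. Hence there is $T_0$ such that
$$
u_*=f(t-x)+g(t+x)\quad\text{for }t\ge T_0,\qquad f',g'\in C_c^\infty .
$$
There is also $R_0$ such that $u_*$ equals constants $c_\pm$ on $\{\pm x\ge R_0+t\}$.

Take $\sigma_0$ with $\sinh\sigma_0\ge T_0$. Each $Z^If$ is a function of $p$ whose derivative has compact support, and similarly for $g$. So on $\mathcal F_{\sigma_0}$ we have $|\partial Z^Iu_*|\lesssim\rho^{-1}$. This quantity is supported on a set of bounded length in $\eta$, on which $\varpi\lesssim1$. Therefore
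$$
\mathcal E[u_*](\sigma_0)\le C(u_*)/\cosh\sigma_0 .
$$
Thus a large string is small on a sufficiently late leaf. Given a small $\gamma'>0$, fix $\sigma_0$ so that $\mathcal E[u_*](\sigma_0)^{1/2}\le\gamma'/2$. Below, $C_*$ denotes constants that may depend on $u_*$ and $\sigma_0$.

Let $u^\sharp$ be the solution given by Theorem 1.2 whose data are the difference of the two sets of data. The propagation speed for (1.3) is at most one. So on $\{\pm x\ge R_0+t\}$ the perturbed solution is $u=c_\pm+u^\sharp$.

The leaf $\mathcal F_{\sigma_0}$ has asymptotic slope $\tanh\sigma_0<1$. The rest of $\{0\le\sigma\le\sigma_0\}$ is therefore bounded, and lies in a slab $\{0\le t\le T\}$. For $\varepsilon$ small, Cauchy stability gives a solution on this slab, within $C_*\varepsilon$ of $u_*$ in $H^{N+3}$. By the trace theorem and Proposition 4.1 for $u^\sharp$,
$$
\mathcal E[u-u_*](\sigma_0)^{1/2}\le C_*\varepsilon .
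$$
Also $|u-u_*|+\rho^{1/2}|\tilde u|\le C_*\varepsilon$ for $0\le\sigma\le\sigma_0$.

Choose $\varepsilon$ with $C_*\varepsilon\le\gamma'/2$. Since $\varepsilon_0$ does not depend on $\sigma_0$, Proposition 4.1 continues $u$ to $\{\sigma\ge\sigma_0\}$. There $|\tilde u|\le C\gamma'\rho^{-1/2}$.

In that region $\partial_pu_*$ is independent of $q$. Apply Proposition 3.1 to $u-u_*$ on $\mathcal F_{\sigma_0}$, and then use (5.3). We obtain
$$
|\partial_p(\bar u-u_*)|\le C\gamma'^3(\cosh p)^{-1/5}+C_*\varepsilon(\cosh p)^{-3/2}.
$$
Integration in $p$ from $\mathcal F_{\sigma_0}$ gives $|u-u_*|\le C\gamma'+C_*\varepsilon$, with $C$ independent of $\sigma_0$. It remains to choose $\gamma'$ small, and then $\varepsilon$. ∎

## Appendix A. Admissible tori

**Lemma A.1.** *Every circle is admissible. For $d\ge2$, the torus $\mathbb R^d/2\pi\mathbb Z^d$ is admissible for Lebesgue-almost every constant metric.*

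*Proof.* Let $d=1$. The sum $\sum\omega_j$ lies in a fixed lattice, so it is either zero or bounded away from zero. If it is zero, then $\sum K_j=0$. The modes lie on two independent null lines, and the sum over each line vanishes. No line can carry exactly one mode. So either one line carries all four, or each carries a cancelling pair.

Let $d\ge2$. Write $|k|_G^2=k^TGk$ for $k\in\mathbb Z^d$, with $G$ positive definite. Grouping the $k_j$ by the lines that they span, we have
$$
\Omega(G):=\sum_j\omega_j=\sum_vc_v|v|_G .
$$
Here the $v$ are pairwise non-parallel primitive vectors, and the $c_v$ are integers.

Suppose that all the $c_v$ vanish. Then each line carries at least two of the $k_j$. If there is one line, the argument for $d=1$ applies. If there are two, the modes cancel in pairs. In both cases the resonance is trivial.

Otherwise, discard the $v$ with $c_v=0$, and let $\mathcal P(G)$ be the product of $\sum\pm c_v|v|_G$ over all choices of signs. This is a polynomial in the entries of $G$, with integer coefficients and degree at most $8$.

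No factor of $\mathcal P$ vanishes identically. Indeed, fix one $v$, let $G_0\ge0$ have kernel $\mathbb Rv$, and let $G=G_0+\tau I$. Then $|v|_G=\sqrt\tau\,|v|$, while the other terms are smooth at $\tau=0$. The factors are analytic on the connected cone of positive matrices, so $\mathcal P\not\equiv0$.

Fix a closed ball $\mathcal B$ in this cone. Since $\mathcal P$ has integer coefficients and bounded degree, $\sup_{\mathcal B}|\mathcal P|\ge c_{\mathcal B}>0$. For polynomials of degree at most $8$ and measurable $S\subset\mathcal B$, the Brudnyi–Ganzburg inequality [5] states that
$$
\sup_{\mathcal B}|\mathcal P|\le\big(C|\mathcal B|/|S|\big)^8\sup_S|\mathcal P| .
$$
Hence $|\{G\in\mathcal B:|\mathcal P(G)|\le\tau\}|\le C_{\mathcal B}\tau^{1/8}$.

Let $n=\max|k_j|$, and take $\tau=n^{-8(3d+1)}$. There are $O(n^{3d})$ quadruples with $\sum k_j=0$ in the dyadic range of $n$, so these measures are summable. By the Borel–Cantelli lemma, for almost every $G\in\mathcal B$ we have $|\mathcal P(G)|\ge c(G)\,n^{-8(3d+1)}$ for all these quadruples. Finally $|\mathcal P|\le C|\Omega|n^{15}$. So the torus is admissible with $\nu=24d+23$. ∎
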